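# Gravitational geometric phase at any spin and velocity: level splitting and a Berry monopole in the Kerr geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric phase of a Dirac particle near a black hole has been derived for slow particles and slow rotation, and later covariantly by formal WKB methods. We establish it for the full Dirac equation in the Kerr geometry, at any black hole spin and orbital velocity. Every quantized generic bound orbit supports a pair of exponentially long-lived states. Their energy splitting is $\hbar$ times the rate of the geometric phase, with error $O(\hbar^3)$. Rotation also creates a Berry monopole of unit charge, which is absent in the Schwarzschild geometry. The monopole has a counterpart that involves no approximation: for each azimuthal number, exactly one angular eigenvalue crosses zero, and it does so exactly once. This proves a numerical observation of Dolan and Gair. We bound the crossing energy from both sides.

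## 1. Introduction

Mukhopadhyay, Ghosh and Ganguly [1,2] proposed that a spinor near a black hole acquires a geometric phase (GP), as it does in a magnetic field [3]. For a nonrelativistic particle and a weakly rotating hole they obtained an interaction $\vec\sigma\cdot\vec B$ and a phase equal to half a solid angle. One contribution survives in the Schwarzschild limit, and another needs rotation. They expected a similar effect beyond these approximations.

Covariant Berry connections have since been constructed [4,5,6]. They rest on formal WKB expansions, in which the spin is parallel transported along a geodesic [7]. Marck solved this transport in the Kerr geometry [8], and it has been applied to WKB Dirac particles [9] and to the actions of classical spinning bodies [10]. Formal quantization rules containing spin rotation angles are due to Littlejohn and Flynn and to Keppeler [11]. These works do not estimate the error with respect to the exact Dirac evolution in the Kerr geometry.

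The separated Dirac equation [12] has been studied largely independently of the GP. Its long-lived levels have been computed numerically and by approximation schemes [13]. Analytic properties of the angular eigenvalues are known [14]. Dolan and Gair [15] found numerically that one angular branch vanishes along a curve in parameter space, and saw no other branch vanish. They also obtained one point of that curve exactly.

In this work we connect the two subjects and prove two theorems.

- Theorem 1 shows that the GP governs the exact Dirac evolution on all generic bound orbits, for times $t\ll\hbar^{-2}$. The angles that enter are Marck's. The new content is the proof from the Dirac equation, with its error bounds.
- Theorem 2 proves the observation of Dolan and Gair for all parameter values and locates the zero. We identify its origin as a Berry monopole on the equatorial geodesics with $L=aE$. To our knowledge this monopole has not been noted before.

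Section 2 recalls the $\eta$-representation, and section 3 gives the Hamiltonian. Section 4 reduces it exactly to scalar equations. Section 5 derives the GP and proves both theorems, and section 6 summarizes.

## 2. Quantum Mechanics in the $\eta$-Representation

Consider an equation
$$i\hbar N\partial_t\Psi=\mathcal D\Psi,\tag{1}$$
where $N$ is a positive matrix function and $\mathcal D$ is symmetric in the flat scalar product. With $\eta=N^{1/2}$, the function $\Phi=\eta\Psi$ evolves under $H_\eta=\eta^{-1}\mathcal D\eta^{-1}$, and its flat norm is conserved [16].

For self-adjoint $H_\eta$, real $E$ and $\Phi$ in the domain, Duhamel's formula gives
$$\|e^{-iH_\eta t/\hbar}\Phi-e^{-iEt/\hbar}\Phi\|\le\frac{|t|}{\hbar}\,\|(H_\eta-E)\Phi\|.\tag{2}$$
We use (2) only for smooth $\Phi$ of compact support, so any self-adjoint realization will do. The Kerr Hamiltonian is treated in [17].

## 3. Dirac Hamiltonian in the Kerr and Schwarzschild Metrics

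We set $G=c=1$ and keep $\hbar$. The particle has mass $m>0$. The hole has mass $M$ and Kerr parameter $0\le a\le M$.

### 3.1. Kerr metric

We use Boyer–Lindquist coordinates outside the horizon $r_+$, with $\Delta=r^2-2Mr+a^2$ and $dx=dr/\sqrt\Delta$. Define
$$P=(r^2+a^2)E-aL,\qquad W=\frac{L}{\sin\theta}-aE\sin\theta .$$
On wave functions $E=i\hbar\partial_t$ and $L=-i\hbar\partial_\phi$. The eigenvalues of $L$ are $\hbar k$ with $k\in\mathbb Z+\frac12$.

In Carter's tetrad, multiply the two chiral components by $(\Delta\sin^2\theta)^{1/4}(r\pm ia\cos\theta)^{1/2}$. After a constant change of basis, the Dirac equation becomes [12]
$$\Big[\tau_2\hat p_x+mr\,\tau_3-\tau_1\,\vec\sigma\cdot\hat{\vec B}-\frac{P}{\sqrt\Delta}\Big]\Psi=0,\qquad \hat{\vec B}=(W,\ \hat p_\theta,\ am\cos\theta).\tag{3}$$
Here $\hat p=-i\hbar\partial$, and $\tau_i,\sigma_i$ are Pauli matrices on the two factors of $\mathbb C^2\otimes\mathbb C^2$.

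Equation (3) has the form (1) with measure $dx\,d\theta\,d\phi$ and
$$N=\frac{r^2+a^2}{\sqrt\Delta}-a\sin\theta\,\tau_1\sigma_1>0 .$$
For $\Psi=e^{i(L\phi-Et)/\hbar}R\otimes S$ it separates into
$$(\tau_2\hat p_x-\lambda\tau_1+mr\tau_3)R=\frac{P}{\sqrt\Delta}R,\qquad \vec\sigma\cdot\hat{\vec B}\,S=\lambda S.\tag{4}$$
These are Eqs. (37)–(40) of Dolan and Dempsey [13]. Their radial functions are $R_2\pm iR_1$, their angular functions are $(S_2,S_1)/\sqrt{\sin\theta}$, and their separation constant is $-\lambda/\hbar$.

The spin interaction thus has the form $\vec\sigma\cdot\vec B$ exactly. Our field is not the approximate field of [1]. The operator $\vec\sigma\cdot\hat{\vec B}$ represents the Carter–McLenaghan symmetry operator [12], which is built covariantly from the Killing–Yano tensor. Classically, $|\vec B|^2$ is Carter's constant $K$.

### 3.2. Bound orbits

The geodesic potentials are
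$$\mathcal R=P^2-\Delta(m^2r^2+K),\qquad \Theta=K-W^2-a^2m^2\cos^2\theta .$$
We call a bound orbit *generic* if it satisfies the following conditions.

- Its constants obey $E^2<m^2$, $L\ne0$ and $K>(L-aE)^2$.
- The radius oscillates between two simple zeros $r_2>r_1>r_+$ of $\mathcal R$, with $P>0$.

Since
$$\Theta=K-(L-aE)^2-\cos^2\theta\,\big[a^2(m^2-E^2)+L^2/\sin^2\theta\big],$$
the angle $\theta$ then oscillates between two simple zeros placed symmetrically about the equator. We need two facts about these orbits.

First, on the closed range of $\theta$,
$$K-a^2m^2\cos^2\theta>0.\tag{5}$$
The left side equals $\Theta+W^2\ge0$. If it vanished at $\theta_0$, then $W(\theta_0)=0$ and $K=m^2z_0^2$, where $z_0=a\cos\theta_0$. This would give
$$\mathcal R=(r^2+z_0^2)\big[E^2(r^2+z_0^2)-m^2\Delta\big].$$
The bracket is a concave quadratic that is nonnegative at $r_+$. It cannot have two zeros beyond $r_+$, so (5) holds.

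Second, the actions $I_r=\oint\sqrt{\mathcal R}\,dr/\Delta$ and $I_\theta=\oint\sqrt\Theta\,d\theta$ satisfy
$$\frac{\partial(I_r,I_\theta)}{\partial(E,K)}=\frac12\oint\!\!\oint\Big[\frac{(r^2+a^2)P}{\Delta}+aW\sin\theta\Big]\frac{dr}{\sqrt{\mathcal R}}\frac{d\theta}{\sqrt\Theta}>0.\tag{6}$$
The bracket is positive because $P\ge\sqrt{\Delta K}$, $|W|\le\sqrt K$ and $r^2+a^2>a\sqrt\Delta$. Hence $E$ is locally a function of the actions, and
$$dE=\frac{\omega_r\,dI_r+\omega_\theta\,dI_\theta}{2\pi}+\omega_\phi\,dL,\tag{7}$$
where the $\omega_i$ are the orbital frequencies with respect to $t$ [18].

## 4. Reduction without a Nonrelativistic Approximation

Both equations (4) have the form $(\sigma_2\hat p+f\sigma_1+g\sigma_3)Y=eY$, with
$$(e,f,g)=(P/\sqrt\Delta,\,-\lambda,\,mr)\qquad\text{or}\qquad(e,f,g)=(\lambda,\,W,\,am\cos\theta).$$
Put $\lambda=s\sqrt K$, where $s=\pm1$ labels the spin state. The function $G=e+g$ has no zero near the classically allowed interval. In the radial case this follows from $P>0$, and in the polar case from (5).

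The lower row gives $Y_2=(\hbar Y_1'+fY_1)/G$. With $Y_1=|G|^{1/2}v$, the upper row becomes exactly
$$\hbar^2v''+(q_0+\hbar q_1+\hbar^2q_2)v=0,$$
where
$$q_0=e^2-f^2-g^2,\qquad q_1=f'-\frac{fG'}{G},\qquad q_2=\frac{G''}{2G}-\frac{3G'^2}{4G^2}.\tag{8}$$
Here $q_0$ is $\mathcal R/\Delta$ or $\Theta$.

In the radial equation, $s\to-s$ reverses $q_1$ and preserves $q_0$ and $q_2$. The same holds in the polar equation if we also send $\theta\to\pi-\theta$. Both spin states are therefore described by one family,
$$\hbar^2v''+Qv=0,\qquad Q=q_0+\varepsilon q_1+\varepsilon^2q_2,\qquad\varepsilon=s\hbar,\tag{9}$$
with the $q_j$ evaluated at $\lambda=+\sqrt K$. This symmetry will remove the $\hbar^2$ term from the level splitting.

We need a quantization rule whose remainder varies slowly with the parameters.

**Lemma.** Let $Q(x;\alpha)$ be smooth, and let $Q(\cdot\,;\alpha_0)$ be positive between two simple zeros. Put $I(\alpha)=\oint\sqrt Q\,dx$. There are a neighborhood $U$ of $\alpha_0$, an arbitrarily small open interval $J$ containing the closed allowed interval, and constants $C,\delta>0$ with the following property.

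For every small $\hbar$ and integer $n\ge0$ there is a function $\rho$ on $U$, with supremum and Lipschitz constant at most $C$, such that
$$I(\alpha)+\hbar^2\rho(\alpha)=2\pi\hbar\,(n+\tfrac12)\tag{10}$$
implies that $\hbar^2v''+Qv=0$ has a solution with $\|v\|_{L^2(J)}=1$ and $|v|+|\hbar v'|\le Ce^{-\delta/\hbar}$ near the ends of $J$.

*Proof.* We use the Liouville transformation for two turning points [19]. Let $Z^2=I/\pi$. Define an increasing function $z(x)$ by
$$z'^2(Z^2-z^2)=Q,$$
with the turning points mapped to $\pm Z$. The choice of $Z$ makes these two conditions compatible.

This map is a diffeomorphism that depends smoothly on $\alpha$. Indeed, near a simple zero, the signed $2/3$ power of $\int\sqrt{|Q|}\,dx$ is a smooth coordinate depending smoothly on $\alpha$. The same is true on the $z$ side.

With $v=z'^{-1/2}V(z)$ the equation becomes
$$\big(-\hbar^2\partial_z^2+z^2+\hbar^2\varphi\big)V=Z^2V,\qquad\varphi=-z'^{-3/2}\,(z'^{-1/2})''.$$
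Extend $\varphi$ from $z(J)$ to the real line with compact support, smoothly in $\alpha$. Write the $n$th eigenvalue of the operator on the left as $(2n+1)\hbar-\hbar^2\rho(\alpha)/\pi$. The min–max principle gives
$$|\rho(\alpha)|\le\pi\sup|\varphi_\alpha|,\qquad|\rho(\alpha)-\rho(\alpha')|\le\pi\sup|\varphi_\alpha-\varphi_{\alpha'}|.$$
Condition (10) says that this eigenvalue equals $Z^2$, so we take $V$ to be its eigenfunction.

For small $U$, the ends of $J$ lie a fixed distance inside the forbidden region. The standard Agmon estimate makes $V$ and $\hbar V'$ exponentially small there and outside $z(J)$. ∎

### 4.1. Analogy with electromagnetism

The operator $\vec\sigma\cdot\hat{\vec B}$ is the Hamiltonian of a charged Dirac particle on the unit sphere. Its vector potential is $aE\sin^2\theta\,d\phi$, which carries flux $2\pi aE$ through the northern hemisphere. Its mass is $am\cos\theta$, which changes sign at the equator.

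Such a change of sign is known to bind a chiral mode, as in the Jackiw–Rebbi model and in equatorial ocean waves [20]. Both the flux and the mass term vanish for $a=0$.

## 5. Geometric Phase

### 5.1. Phase of a bound orbit

By (9), the spin changes each action $\oint\sqrt Q\,dx$ at first order by $\varepsilon\psi/2$, where
$$\psi=\oint q_1\,\frac{dx}{p}.$$
Here $p=\pm\sqrt{q_0}$ has the sign of $dx$ along the cycle. Thus $s\psi/2$ is the spin phase per cycle.

For the polar cycle, $q_1=W'+amW\sin\theta/(\sqrt K+am\cos\theta)$. Only the part even about the equator contributes, so
$$\psi_\theta=\sqrt K\oint\frac{am\,(L-aE\sin^2\theta)}{K-a^2m^2\cos^2\theta}\,\frac{d\theta}{\sqrt\Theta}.\tag{11}$$

For the radial cycle, $q_1dx=\lambda\,dG/G$. The relations $p\,dp=e\,de-g\,dg$ and $\lambda^2e^2+g^2p^2=(\lambda^2+g^2)(\lambda^2+p^2)$ give
$$\frac{\lambda\,dG}{G\,p}=\frac{\lambda e\,dg}{(\lambda^2+g^2)\,p}+d\arctan\frac p\lambda-d\arctan\frac{gp}{\lambda e}.$$
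Both arctangents are single valued on the cycle. Therefore
$$\psi_r=\sqrt K\oint\frac{mP}{m^2r^2+K}\,\frac{dr}{\sqrt{\mathcal R}}.\tag{12}$$

Equations (11) and (12) are the polar and radial increments of Marck's angle [8]. They therefore agree with the transport law of the covariant Berry connection [4,5]. The mean rate of this angle with respect to $t$ is
$$\omega_\psi=\frac{\omega_r\psi_r+\omega_\theta\psi_\theta}{2\pi}.\tag{13}$$
In the Schwarzschild limit $\psi_r$ survives and $\psi_\theta$ vanishes.

To see the solid angle, write $\vec B=\sqrt K(\sin\zeta\cos\xi,\sin\zeta\sin\xi,\cos\zeta)$ along the polar cycle, with $g=am\cos\theta$. Then
$$d\xi=-\frac{dW}{p}-\frac{Wg\,dg}{p\,(K-g^2)},$$
and comparison with (8) gives
$$\frac{\psi_\theta}{2}=-\frac\Omega2+\frac1{2\sqrt K}\oint\frac{g\,dW-W\,dg}{p},\qquad\Omega=\oint(1-\cos\zeta)\,d\xi.\tag{14}$$
The first term is half the solid angle on the Poincaré sphere, as in [1]. The second is the term that accompanies Berry's phase in multicomponent WKB theory [11].

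### 5.2. Phase in the exact evolution

We compare two spin states with axial angular momenta $L_s=L+s\kappa\hbar$, where $\kappa\in\{0,\pm\frac12\}$. The choice $\kappa=0$ holds the total axial angular momentum fixed. The other choices let it change by one unit when the spin is reversed.

**Theorem 1.** Fix $0\le a\le M$ and a compact set of generic bound orbits. There are $C,\delta>0$ such that the following holds for all small $\hbar$. Take any orbit in the set with
$$I_r=2\pi\hbar(n_r+\tfrac12),\qquad I_\theta=2\pi\hbar(n_\theta+\tfrac12),\qquad L_\pm\in\hbar(\mathbb Z+\tfrac12),$$
where $n_r,n_\theta$ are integers. Then there are real energies $E_\pm$ and normalized states $\Phi_\pm$, with axial angular momenta $L_\pm$ and overlap at most $Ce^{-\delta/\hbar}$, such that
$$\|e^{-iH_\eta t/\hbar}\Phi_s-e^{-iE_st/\hbar}\Phi_s\|\le C|t|\,e^{-\delta/\hbar}\quad\text{for all }t.\tag{15}$$
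The energies satisfy $E_s=E+s\hbar(\kappa\omega_\phi-\frac12\omega_\psi)+O(\hbar^2)$ and
$$\big|E_+-E_--\hbar\,(2\kappa\omega_\phi-\omega_\psi)\big|\le C\hbar^3.\tag{16}$$

*Proof.* By compactness it suffices to work near one orbit. Let $X=(E,K)$, and let $X_0$ be its value on the quantized orbit.

*Quantization.* Let $F(X,\varepsilon)\in\mathbb R^2$ consist of the radial and polar integrals $\oint\sqrt Q\,dx$, evaluated at angular momentum $L+\kappa\varepsilon$. Apply the Lemma to both equations, with parameters $(E,K,L,\varepsilon)$ and integers $n_r,n_\theta$. The two conditions (10) read
$$F(X,s\hbar)+\hbar^2\rho(X,s\hbar)=F(X_0,0).\tag{17}$$
By (9), the same vector function $\rho$ occurs for both values of $s$.

By (6), the equation $F(X,\varepsilon)=F(X_0,0)+w$ has a smooth local solution $X=\mathcal X(\varepsilon,w)$. Equation (17) becomes
$$X=\mathcal X\big(s\hbar,\,-\hbar^2\rho(X,s\hbar)\big).$$
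The right side is a contraction with constant $O(\hbar^2)$. It has a fixed point $X_s=(E_s,K_s)$, and
$$X_s=X_0+s\hbar\,\partial_\varepsilon\mathcal X(0,0)+O(\hbar^2).$$

*Splitting.* The Lipschitz bound gives $\rho(X_+,\hbar)-\rho(X_-,-\hbar)=O(\hbar)$. We may therefore use the same $w=O(\hbar^2)$ for both signs, at a cost $O(\hbar^3)$:
$$X_+-X_-=\mathcal X(\hbar,w)-\mathcal X(-\hbar,w)+O(\hbar^3)=2\hbar\,\partial_\varepsilon\mathcal X(0,0)+O(\hbar^3).$$
Along $\mathcal X(\varepsilon,0)$, at $\varepsilon=0$, the geodesic actions change by $dI_i=-\frac12\psi_i\,d\varepsilon$, and $dL=\kappa\,d\varepsilon$. Equations (7) and (13) give $dE/d\varepsilon=\kappa\omega_\phi-\frac12\omega_\psi$. This proves both energy formulas.

*States.* The Lemma and section 4 provide solutions of (4) near the allowed intervals, with $\lambda_s=s\sqrt{K_s}$. Cut them off where they are exponentially small and normalize them. The resulting $R_s,S_s$ solve (4) with errors $O(e^{-\delta/\hbar})$.

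The operator in (3) equals $\mathcal D-EN$. It is the sum of the radial operator in (4) and $-\tau_1(\vec\sigma\cdot\hat{\vec B}-\lambda)$. On the supports, $N$ and $N^{-1}$ are uniformly bounded. Let $\Phi_s$ be the normalization of $\eta\,e^{iL_s\phi/\hbar}R_s\otimes S_s$. Then $(H_\eta-E_s)\Phi_s=O(e^{-\delta/\hbar})$, and (2) gives (15) after decreasing $\delta$.

*Overlap.* For $\kappa\ne0$ the states are exactly orthogonal. For $\kappa=0$, put $\gamma=(E_+-E_-)/(\lambda_+-\lambda_-)$, whose denominator is bounded away from zero. Up to exponentially small terms, (4) gives
$$\langle S_+,S_-\rangle=-a\gamma\,\langle S_+,\sin\theta\,\sigma_1S_-\rangle,\qquad\langle R_+,\tau_1R_-\rangle=-\gamma\,\Big\langle R_+,\frac{r^2+a^2}{\sqrt\Delta}R_-\Big\rangle .$$
The contributions of the two terms of $N$ to the overlap therefore cancel. ∎

For $\kappa=0$, the exact evolution of a normalized superposition $c_+\Phi_++c_-\Phi_-$ is, up to a common phase,
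$$c_+e^{i\omega_\psi t/2}\Phi_++c_-e^{-i\omega_\psi t/2}\Phi_-+O(\hbar^2|t|).$$
The GP thus accumulates coherently over any number of orbits small compared with $\hbar^{-2}$.

### 5.3. Monopole of the rotating hole

The two spin states can be distinguished wherever $\vec B\ne0$. For $a>0$ and fixed $L$, the map
$$(\theta,p_\theta,E)\longmapsto\vec B=\Big(\frac L{\sin\theta}-aE\sin\theta,\ p_\theta,\ am\cos\theta\Big)$$
is a diffeomorphism onto $\mathbb R^2\times(-am,am)$. Indeed, $B_3$ determines $\theta$, $B_2$ is $p_\theta$, and $B_1$ then determines $E$. So $\vec B$ has exactly one zero, at
$$\theta=\pi/2,\qquad p_\theta=0,\qquad aE=L.\tag{18}$$

For $L>0$, this point lies on the future mass shell whenever $E^2r^2>m^2\Delta$, in particular near the horizon. It describes an equatorial geodesic that crosses the horizon. At such a fixed $r$, the variables $(\theta,p_\theta,E)$ are coordinates on a slice of the mass shell transverse to these geodesics.

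By (3), the polarization spinor on the slice is a product of two factors.

- The first is the positive eigenvector of $-s|\vec B|\tau_1+p_x\tau_2+mr\tau_3$. Since $mr>0$, it can be chosen continuously everywhere.
- The second is the eigenvector of $\vec\sigma\cdot\vec B$ with sign $s$.

On a small sphere around (18), the direction of $\vec B$ covers the Poincaré sphere exactly once. The two spin bundles therefore carry opposite Berry fluxes of magnitude $2\pi$. Their Chern numbers are $+1$ and $-1$.

No change of tetrad or of phase convention can remove these integers. For $a=0$, the field lies in a plane and has no zero when $L\neq0$, so there is no monopole.

The field $\vec B$ does not contain $M$. The hole enters here by fixing the symmetry operator, and hence the splitting into spin states.

### 5.4. Exact counterpart of the monopole

The correspondence between monopoles and spectral flow [20] suggests that one eigenvalue of $\vec\sigma\cdot\hat{\vec B}$ crosses zero near $aE=L$. We prove this directly, with no small parameter. Put
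$$\mu=\frac{am}{\hbar},\qquad\nu=\frac{aE}{\hbar},\qquad\Lambda=\frac\lambda\hbar,\qquad w=\frac k{\sin\theta}-\nu\sin\theta .$$
The angular equation, for $S\in L^2((0,\pi),\mathbb C^2)$, is
$$S_1'=-wS_1+(\Lambda+\mu\cos\theta)S_2,\qquad S_2'=wS_2-(\Lambda-\mu\cos\theta)S_1.\tag{19}$$
Exchanging $S_1$ and $S_2$ sends $(k,\nu,\Lambda)$ to $(-k,-\nu,-\Lambda)$, so we may take $k\ge\frac12$. The spectrum is discrete and analytic in $(\mu,\nu)$ [14]. Label it increasingly as $\Lambda_n$, $n\in\mathbb Z$, with $\Lambda_0=k+\frac12$ at $\mu=\nu=0$.

**Theorem 2.** Let $k\ge\frac12$ and $\mu>0$.

1. For all real $\nu$, one has $\Lambda_n>0$ for $n\ge1$ and $\Lambda_n<0$ for $n\le-1$.
2. For all real $\nu$, one has $-1<\partial_\nu\Lambda_0<0$.
3. The branch $\Lambda_0$ vanishes at exactly one value $\nu_*$, and
$$k+\frac{b_-}2\le\nu_*\le k+\frac{b_+}2.\tag{20}$$
Here $b_+=(2k+1)/(2\mu)$, and $b_-$ is the unique positive root of $b^3+(4\mu-3)b=4k$. Both inequalities are equalities if $\mu=k+\frac12$, and both are strict otherwise.

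For $\mu=0$, no eigenvalue vanishes at any real $\nu$.

*Proof.* We use a Prüfer angle, a method applied to this operator in [21]. Up to scale, the solution of (19) that is square integrable at $\theta=0$ has
$$S_2\sim\theta^k,\qquad S_1=\frac{\Lambda+\mu}{2k+1}\,\theta^{k+1}+O(\theta^{k+2}).$$
In particular, all eigenvalues are simple. Write $S=|S|(\sin\frac\beta2,\cos\frac\beta2)$ with $\beta(0)=0$. Then
$$\beta'=2\Lambda+2\mu\cos\theta\cos\beta-2w\sin\beta.\tag{21}$$

The reflection $S(\theta)\mapsto\sigma_1S(\pi-\theta)$ preserves (19). Hence $\Lambda$ is an eigenvalue exactly when $S_1=\pm S_2$ at the equator.

The identity $|S|^2\partial_\Lambda\beta=2\int_0^\theta|S|^2$ shows that $\beta(\pi/2)$ increases strictly with $\Lambda$. For $|\Lambda|>\mu$, the angle $\beta$ has the sign of $\Lambda$. Integrating (21) over $[\pi/4,\pi/2]$ then shows that $\beta(\pi/2)\to\pm\infty$ as $\Lambda\to\pm\infty$. The eigenvalues are thus given by
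$$\beta(\pi/2;\Lambda_n)=(n+\tfrac12)\pi.\tag{22}$$
This agrees with our labeling, because $\beta=\theta$ solves (21) for $\mu=\nu=0$ and $\Lambda=k+\frac12$.

*Part 1.* Set $\Lambda=0$. The ratio $y=S_1/S_2$ obeys
$$y'=-2wy+\mu\cos\theta\,(1-y^2),\qquad y\sim\frac{\mu\theta}{2k+1}.$$
On $(0,\pi/2]$ it stays positive, since $y'\ge-(2w+\mu y\cos\theta)\,y$. It stays finite, since $y'\le-2wy+\mu$. Thus $0<\beta(\pi/2;0)<\pi$, and (22) proves part 1.

Equation (22) also shows that, with $u=-\ln y$,
$$\operatorname{sign}\Lambda_0=\operatorname{sign}u(\pi/2).\tag{23}$$
If $\mu=0$, then $y\equiv0$, and (22) cannot hold at $\Lambda=0$. This proves the last assertion.

*Part 2.* Set $\Lambda=\Lambda_0$, so that $\beta(\pi/2)=\pi/2$. The right side of (21) equals $2(\Lambda+\mu\cos\theta)$ at $\beta=0$, which decreases with $\theta$. It equals $2(\Lambda-\mu\cos\theta)$ at $\beta=\pi$, which increases with $\theta$.

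Suppose $\Lambda+\mu\le0$. Integrating the first equation of (19) gives $\beta\le0$ for small $\theta$. The constant $0$ is a supersolution of (21), so $\beta(\pi/2)\le0$, a contradiction. Hence $\Lambda+\mu>0$, and $\beta$ starts inside $(0,\pi)$.

If $\beta$ first leaves this interval through $0$, then $\Lambda+\mu\cos\theta\le0$ from that point on, and again $\beta(\pi/2)\le0$. If it first leaves through $\pi$, then $\Lambda-\mu\cos\theta\ge0$ from that point on, and $\beta(\pi/2)\ge\pi$. Both cases are impossible.

Therefore $S_1S_2>0$ on $(0,\pi/2]$, and by reflection on all of $(0,\pi)$. For normalized $S$, first-order perturbation theory gives
$$\partial_\nu\Lambda_0=-\int_0^\pi2S_1S_2\sin\theta\,d\theta\in(-1,0).$$

*Part 3.* Return to $\Lambda=0$, where $u'=2w-2\mu\cos\theta\sinh u$. For $b>0$, take $\nu=k+b/2$ and define $u_b$ by $\sinh u_b=b\cot\theta$. Then
$$(u-u_b)'=-h\,(u-u_b)+T,$$
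where
$$h=2\mu\cos\theta\,\frac{\sinh u-\sinh u_b}{u-u_b},\qquad T=2w-2\mu\cos\theta\sinh u_b-u_b'.$$

Near $\theta=0$, both $u$ and $u_b$ equal $-\ln\theta+O(1)$. Their difference is bounded there, and $h$ exceeds a positive multiple of $1/\theta$. The boundary term at $0$ therefore drops out. Since $u_b(\pi/2)=0$,
$$u(\pi/2)=\int_0^{\pi/2}\exp\Big(-\int_\theta^{\pi/2}h\Big)\,T\,d\theta.\tag{24}$$

Direct substitution, with $c=\cos\theta$, gives
$$T\sin\theta=(2k-2\mu b+b)\,c^2+b\Big[\big(1+(b^2-1)c^2\big)^{-1/2}-1\Big].$$
The square bracket is convex in $c^2\in[0,1]$. It lies above its tangent $(1-b^2)c^2/2$ and below its chord $(1/b-1)c^2$. Hence
$$\tfrac12\big[4k-b^3-(4\mu-3)b\big]c^2\ \le\ T\sin\theta\ \le\ (2k+1-2\mu b)\,c^2 .$$
For $0<c<1$ both inequalities are strict unless $b=1$, when both are equalities.

Thus $T\ge0$ for $b=b_-$ and $T\le0$ for $b=b_+$. Equations (23) and (24) give
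$$\Lambda_0(k+b_-/2)\ \ge\ 0\ \ge\ \Lambda_0(k+b_+/2).$$
Part 2 now yields a unique zero, and it satisfies (20). Finally, each of the conditions $b_\pm=1$ is equivalent to $\mu=k+\frac12$. ∎

For either sign of $k$, exactly one eigenvalue passes downward through zero as $E$ increases. The spectral flow therefore has the magnitude of the monopole charge, for every $\hbar$.

The branch $\Lambda_0$ is the maximally corotating mode singled out by Dolan and Gair [15]. The equality case $\nu_*=\mu=k+\frac12$ is their exact point.

At fixed $L>0$ and $am$, both $b_\pm$ equal $L/(am)+O(\hbar)$. The bounds (20) then give the crossing energy $E_*=\hbar\nu_*/a$ as
$$aE_*=L+\frac{\hbar L}{2am}+O(\hbar^2).$$
The zero mode thus tends to the monopole (18), and the bounds determine its first quantum correction.

### 5.5. Possible measurement

Theorem 1 expresses the GP as a beat frequency. For $a=0$, $L>0$ and $\kappa=\frac12$, the leading term of (16) tends, for nearly circular orbits of radius $r$, to
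$$\hbar\sqrt{M/r^3}\,\Big(1-\sqrt{1-3M/r}\Big).$$
This is $\hbar$ times the geodetic precession frequency. At fixed $r/M$ it scales as $1/M$, which favors light black holes, as anticipated in [1].

Theorem 2 gives a sharp mass scale. If $\mu<k+\frac12$, then $b_->1$, and (20) gives $\nu_*>\mu$. If $\mu>k+\frac12$, then $b_+<1$, and $\nu_*<\mu$. The zero mode therefore has $E_*>m$, and propagates to infinity, exactly when $am<\hbar(k+\frac12)$.

For $k=\frac12$ this condition is $(a/M)\,M<m_{\rm Pl}^2/m$, where $m_{\rm Pl}$ is the Planck mass. The right side is about $5\times10^{14}$ kg for electrons and $3\times10^{11}$ kg for neutrons. These are masses of primordial black holes. We do not estimate an observable signal.

## 6. Summary

The gravitational GP of a Dirac particle persists at every black hole spin and orbital velocity. On generic bound orbits it is given by (11) and (12). It controls the exact evolution of exponentially long-lived doublets, whose splitting it fixes up to $O(\hbar^3)$. This result is asymptotic in $\hbar$, and it does not cover exactly spherical, equatorial or polar orbits, or the separatrix.

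Rotation adds a topological effect. The spin bundles have a Berry monopole of unit charge where Carter's constant vanishes. Correspondingly, the exact angular operator has a single zero crossing for each azimuthal number, located by (20). That statement holds for all parameter values with $am>0$, and no crossing occurs in the Schwarzschild geometry.

## References

1. B. Mukhopadhyay, T. Ghosh and S. K. Ganguly, *Gravitational geometric phase*, arXiv:2111.03277.
2. T. Ghosh and B. Mukhopadhyay, Int. J. Mod. Phys. D **30**, 2150090 (2021).
3. M. V. Berry, Proc. R. Soc. Lond. A **392**, 45 (1984).
4. A. Kumar and B. Mukhopadhyay, arXiv:2212.04763.
5. M. A. Oancea and A. Kumar, arXiv:2212.04414.
6. M. A. Oancea, T. B. Mieling and G. Palumbo, arXiv:2503.17163.
7. R. Rüdiger, Proc. R. Soc. Lond. A **377**, 417 (1981); J. Audretsch, J. Phys. A **14**, 411 (1981).
8. J.-A. Marck, Proc. R. Soc. Lond. A **385**, 431 (1983); M. van de Meent, arXiv:1906.05090.
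9. A. Farooqui, arXiv:1508.02732.
10. V. Witzany, V. Skoupý, L. C. Stein and S. Tanay, arXiv:2411.09742; V. Witzany and V. Skoupý, arXiv:2606.25792.
11. R. G. Littlejohn and W. G. Flynn, Phys. Rev. A **44**, 5239 (1991); S. Keppeler, arXiv:quant-ph/0207095 and quant-ph/0212082.
12. S. Chandrasekhar, Proc. R. Soc. Lond. A **349**, 571 (1976); B. Carter and R. G. McLenaghan, Phys. Rev. D **19**, 1093 (1979).
13. S. R. Dolan and D. Dempsey, arXiv:1504.03190; *Higher-order spectrum of fermionic quasi-bound states around a Kerr-Newman black hole*, arXiv:2612.46674.
14. D. Batic, H. Schmid and M. Winklmeier, J. Math. Phys. **46**, 012504 (2005).
15. S. R. Dolan and J. R. Gair, arXiv:0905.2974, section IX.
16. M. V. Gorbatenko and V. P. Neznamov, Phys. Rev. D **82**, 104056 (2010).
17. F. Finster, N. Kamran, J. Smoller and S.-T. Yau, Adv. Theor. Math. Phys. **7**, 25 (2003).
18. W. Schmidt, Class. Quantum Grav. **19**, 2743 (2002).
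19. F. W. J. Olver, Phil. Trans. R. Soc. Lond. A **278**, 137 (1975).
20. R. Jackiw and C. Rebbi, Phys. Rev. D **13**, 3398 (1976); P. Delplace, J. B. Marston and A. Venaille, Science **358**, 1075 (2017); P. Delplace, arXiv:2110.13024.
21. M. K.-H. Kiessling and A. S. Tahvildar-Zadeh, arXiv:1410.0419.
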